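# Energy Gaps above the Valence Bond Ground States of $q$-deformed $O(N)$ Quantum Chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ground states and correlation lengths of the $q$-deformed $O(N)$ chains of Alcaraz and Rittenberg are known exactly from a Clifford algebra. We show that the same algebra controls the energy gap. For every $N\ge3$ and $q>0$ we prove closed-form upper and lower bounds on the gap of long free chains, and their ratio is at most $1+2/N$. This gives the exact large-$N$ behaviour of the gap, uniformly in $q$. For $q=1$ the gap is $2/N^2+O(N^{-3})$. The same holds on a ring unless $N$ and the length are both even, in which case it is $4/N^2+O(N^{-3})$. The gap vanishes as the inverse square of the correlation length.

## 1. Introduction

Alcaraz and Rittenberg [1] used the projectors of Reshetikhin, Takhtadzhyan and Faddeev [2] to build $N$-state chains with $q$-deformed $O(N)$ symmetry. They found zero energy wave functions and all the correlation lengths. The case $N=3$, $q=1$ is the AKLT model [3]. The chains with $q=1$ were studied again by Tu, Zhang and Xiang [4]. Ragone, in joint work with Nachtergaele [5], proved that for $q=1$ the matrix product states exhaust the ground states.

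Less is known about excitations. The existence of a gap above matrix product ground states follows from the theorems of Fannes, Nachtergaele and Werner [6] and Nachtergaele [7]. For a given model, good values can be certified by finite computations [8–10]. For the AKLT chain the lower bound $0.34976$ of [9] is close to the single-mode upper bound $10/27$ of [11]. Gosset and Huang [12] showed that the gap of a frustration-free system is at most of order the inverse square of its correlation length. Exact gaps are known for the ferromagnetic XXZ chain and related Temperley–Lieb chains [13,14]. To our knowledge, the dependence on $N$ of the gap of the $O(N)$ chains has not been determined, even for $q=1$. That is the subject of this paper.

Let $\Delta_L^F$ and $\Delta_L^P$ be the smallest non-zero eigenvalues of the chain of $L$ sites with free and periodic boundary conditions. Write $[x]=(q^x-q^{-x})/(q-q^{-1})$, with $[x]=x$ at $q=1$, and put

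$$
\nu=\frac N2,\qquad t=\frac{[\nu-1]}{[\nu]},\qquad \tau=\sqrt{\frac{[\nu-1]}{[\nu+1]}},\qquad \kappa=\frac{[\nu+1]}{[2][\nu]}=\frac1{1+\tau^2},
\tag{1}
$$

$$
E_-=\kappa(1-\tau)^2,\qquad E_+=\kappa(1-t)^2 .
\tag{2}
$$

Here $0<t<\tau<1$, and $-1/\ln t$ is the largest correlation length in the transfer matrix spectrum of [1]. We prove the following for all $N\ge3$ and $q>0$.

**(I)** For free boundary conditions,

$$
\frac{N}{N+2}\,E_+\le E_-\le\liminf_{L\to\infty}\Delta_L\le\limsup_{L\to\infty}\Delta_L\le E_+ .
\tag{3}
$$

The same holds for periodic boundary conditions if $N$ is odd, or if $L$ runs through odd values.

**(II)** For periodic boundary conditions with $N$ and $L$ even,

$$
E_-\le\liminf_{L\to\infty}\Delta_L^P\le\limsup_{L\to\infty}\Delta_L^P\le2E_+ .
\tag{4}
$$

For $q=1$ the lower bound in (4) can be replaced by $\big(2-\kappa(1-\tau)\big)E_-$.

In Sec. 2 we recall the model and the results of [1] that we need. In Sec. 3 we attach the auxiliary spaces to the ends of the chain and prove the basic inequality. It uses the decomposition of Nachtergaele's martingale method [7], whose angle we compute exactly. In Sec. 4 we pass to the physical boundary conditions. The upper bounds and the large-$N$ limits are in Sec. 5, and the conclusions in Sec. 6. Appendix A counts the zero energy states, and Appendix B proves the last assertion of (II).

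## 2. The quantum chains and their zero energy states

### 2.1 The bulk Hamiltonian

Let $n=\lfloor N/2\rfloor$ and $\alpha'=N+1-\alpha$. Put $\rho_\alpha=\nu-\alpha$ for $\alpha\le n$, and $\rho_{\alpha'}=-\rho_\alpha$ for all $\alpha$. On $\mathbb C^N\otimes\mathbb C^N$ define

$$
\omega_{\alpha\beta}=q^{-\rho_\alpha}\delta_{\alpha\beta'},\qquad e_{\mu\lambda,\alpha\beta}=\omega_{\mu\lambda}\omega_{\alpha\beta},
$$

$$
R_{\mu\lambda,\alpha\beta}=q^{\delta_{\alpha\beta}-\delta_{\alpha\beta'}}\delta_{\mu\beta}\delta_{\lambda\alpha}
+(q-q^{-1})\big(\theta(\alpha<\beta)\,\delta_{\mu\alpha}\delta_{\lambda\beta}-\theta(\alpha<\lambda)\,\omega_{\mu\lambda}\omega_{\alpha\beta}\big),
\tag{5}
$$

where $\theta$ is 1 if its argument is true and 0 otherwise. The interaction of [1] is the orthogonal projector

$$
h=\frac1{[2]}\Big(R+q^{-1}-\frac{q^{-\nu}}{[\nu]}\,e\Big).
\tag{6}
$$

With $h_j$ acting on the sites $j,j+1$, the Hamiltonians are $H^F=\sum_{j=1}^{L-1}h_j$ and $H^P=\sum_{j=1}^{L}h_j$.

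We use the standard relation $R^{-1}=R-(q-q^{-1})(1-e)$ [2]. With it, the crossing and reflection properties

$$
q^{\rho_\alpha}R_{\mu\lambda,\alpha\beta}=q^{\rho_\lambda}(R^{-1})_{\lambda\beta',\mu'\alpha},\qquad h_{\mu\lambda,\alpha\beta}=h_{\lambda'\mu',\beta'\alpha'}
\tag{7}
$$

can be read off from (5) term by term. Note also that $h_{\mu\lambda,\alpha\beta}=0$ unless $\rho_\mu+\rho_\lambda=\rho_\alpha+\rho_\beta$.

### 2.2 The Clifford algebra and the transfer matrix

Let $Z=\mathrm{diag}(q^{1/2},-q^{-1/2})$. On $(\mathbb C^2)^{\otimes n}$ set

$$
x_\alpha=Z^{\otimes(\alpha-1)}\otimes\sigma^+\otimes1^{\otimes(n-\alpha)},\qquad x_{\alpha'}=x_\alpha^T\qquad(\alpha\le n),
$$

and, for odd $N$, $x_{n+1}=[\tfrac12]^{1/2}Z^{\otimes n}$. Up to the order of the factors, this is the representation of [1]. It satisfies

$$
\sum_{\alpha,\beta}h_{\mu\lambda,\alpha\beta}\,x_\alpha x_\beta=0 .
\tag{8}
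$$

Since $x_1x_N+x_Nx_1=1$, the component $(\mu,\lambda)=(N,1)$ of (8) gives $\sum\omega_{\alpha\beta}x_\alpha x_\beta=[\nu]$. Thus the matrices $y_\alpha=[\nu]^{-1/2}x_\alpha$ obey

$$
\sum_\alpha q^{-\rho_\alpha}y_\alpha y_{\alpha'}=1,\qquad
\sum_{\alpha,\beta}(R^{-1})_{\mu\lambda,\alpha\beta}\,y_\alpha y_\beta=-q\,y_\mu y_\lambda+\frac{q^\nu}{[\nu]}\,\omega_{\mu\lambda}.
\tag{9}
$$

For a word $w=\alpha_1\dots\alpha_m$ we write $y_w=y_{\alpha_1}\cdots y_{\alpha_m}$.

The transfer matrix $T(M)=\sum_\alpha y_\alpha My_\alpha^T$ is self-adjoint for the Hilbert–Schmidt product. Its spectrum was found in Sec. 5 of [1]. The eigenvalues are $[\nu-k]/[\nu]$, with multiplicity $\binom Nk$. Here $0\le k\le N$, and only even $k$ occur when $N$ is odd.

Let $D$ be the positive multiple of $\bigotimes_{\alpha\le n}\mathrm{diag}(q^{\rho_\alpha/2},q^{-\rho_\alpha/2})$ with $\mathrm{Tr}\,D^2=1$. Then $Dy_\alpha=q^{\rho_\alpha}y_\alpha D$, so $T(D)=D$ by (9).

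For even $N$ the matrix $J=(\sigma^z)^{\otimes n}$ anticommutes with every $y_\alpha$, and $T(JD)=-JD$. In that case we call a matrix even or odd according as it commutes or anticommutes with $J$.

Let $P$ project onto $D$ for odd $N$, and onto the span of $D$ and $JD$ for even $N$. The spectrum gives

$$
\|T(1-P)\|=t<1 .
\tag{10}
$$

We need one more eigenvector. We have $x_1^2=0$, $x_1x_Nx_1=x_1$, and $x_\alpha x_1=-qx_1x_\alpha$ for $1<\alpha<N$. Hence

$$
T(x_1D)=-\frac q{[\nu]}\,x_1\sum_{1<\alpha<N}q^{-\rho_\alpha}x_\alpha x_{\alpha'}D=-q\,\frac{[\nu]-q^{\nu-1}}{[\nu]}\,x_1D=-t\,x_1D .
\tag{11}
$$

### 2.3 Ground states for free boundary conditions

On $W$ sites, let $\Gamma_W(M)$ be the vector with components $\mathrm{Tr}(y_zM)$, where $z$ is a word of length $W$. It has zero energy by (8).

Call $M$ *admissible* if $N$ is odd, or if $N$ is even and $M$ has parity $(-1)^W$. The admissible matrices form a space of dimension $2^{N-1}$. In terms of matrix units,

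$$
\|\Gamma_W(M)\|^2=\sum_{i,j,k,l}M_{ji}\overline{M_{lk}}\,\langle E_{ik},T^W(E_{jl})\rangle .
$$

Insert (10), and put $c=1$ for odd $N$ and $c=2$ for even $N$. For admissible $M$ we obtain

$$
(1-\epsilon_W)\|M\|^2\le c^{-1}\big\|\Gamma_W(D^{-1/2}MD^{-1/2})\big\|^2\le(1+\epsilon_W)\|M\|^2,
\tag{12}
$$

where $\epsilon_W\to0$ as $W\to\infty$ at fixed $N$ and $q$.

By Appendix A, the zero energy space has dimension at most $2^{N-1}$. Therefore, for large $W$, every zero energy state equals $\Gamma_W(M)$ for a unique admissible $M$.

## 3. Chains with the auxiliary spaces at their ends

### 3.1 Adding a site

Let $\mathcal K_m$ be the space of families $F=(F_w)$ of $2^n\times2^n$ matrices, indexed by words of length $m$, with $\|F\|^2=\sum_w\mathrm{Tr}\,F_w^\dagger F_w$. The projectors $h_j$ act on the letters of $w$. We put

$$
\mathcal E(F)=\sum_{j=1}^{m-1}\|h_jF\|^2 .
$$

Let $u_\alpha=D^{1/2}y_\alpha D^{-1/2}=q^{\rho_\alpha/2}y_\alpha$ and $v_\alpha=D^{-1/2}y_\alpha D^{1/2}=q^{-\rho_\alpha/2}y_\alpha$. Define maps $A,B:\mathcal K_m\to\mathcal K_{m+1}$ by

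$$
(AF)_{\alpha w}=u_\alpha F_w,\qquad (BF)_{w\alpha}=F_wv_\alpha .
$$

By (9) both are isometries. The definitions and (8) give

$$
AB=BA,\qquad h_1AA=0,\qquad h_{j+1}A=Ah_j,
$$

$$
A^\dagger B=BA^\dagger\ \text{ on }\mathcal K_m\ (m\ge1),\qquad A^\dagger B=T\ \text{ on }\mathcal K_0 .
\tag{13}
$$

Consider the unitary map which reverses the word, replaces each letter $\alpha$ by $\alpha'$, and transposes the matrices. It exchanges $A$ with $B$ and, by (7), $h_j$ with $h_{m-j}$. So every statement about $A$ has a mirror image about $B$.

The central identity is

$$
A^\dagger h_1A=\kappa\,(1-AA^\dagger)\qquad\text{on }\mathcal K_m,\ m\ge1 .
\tag{14}
$$

To prove it, consider $S_{\lambda\beta}=\sum_{\mu,\alpha}h_{\mu\lambda,\alpha\beta}\,q^{\rho_\alpha}y_{\mu'}y_\alpha$. By (7) and (9), the operators $R$, $1$ and $e$ in (6) contribute respectively

$$
-q\,q^{\rho_\lambda}y_\lambda y_{\beta'}+\frac{q^\nu}{[\nu]}\delta_{\lambda\beta},\qquad \delta_{\lambda\beta},\qquad q^{\rho_\lambda}y_\lambda y_{\beta'} .
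$$

Since $q^{-1}[\nu]+q^\nu=q[\nu]+q^{-\nu}=[\nu+1]$, we get $S_{\lambda\beta}=\kappa(\delta_{\lambda\beta}-q^{\rho_\lambda}y_\lambda y_{\beta'})$. Multiply by $q^{(\rho_\beta-\rho_\lambda)/2}$ and use $\rho_\mu+\rho_\lambda=\rho_\alpha+\rho_\beta$. The result is

$$
\sum_{\mu,\alpha}h_{\mu\lambda,\alpha\beta}\,u_\mu^Tu_\alpha=\kappa\,(\delta_{\lambda\beta}-u_\lambda u_\beta^T),
$$

which is (14).

### 3.2 The energy of one bond

Define $U=(\kappa\tau)^{-1}(h_1-\kappa)A$ on $\ker A^\dagger$, and $U=0$ on the range of $A$. By (14) and $\kappa(1-\kappa)=\kappa^2\tau^2$, the map $U$ is isometric on $\ker A^\dagger$ and satisfies $A^\dagger U=0$. Thus $Q=1-UU^\dagger$ is a projector. It acts only on the left matrix index and the first two letters.

Take $G\in\mathcal K_m$ with $m\ge2$, and write $G=\varphi+A\varphi'+AAG''$ with $\varphi,\varphi'\in\ker A^\dagger$. On $\ker A^\dagger$, the map $\kappa^{-1/2}h_1A=\sqrt\kappa\,(A+\tau U)$ is an isometry into the range of $h_1$. Applying its adjoint to $G$ gives

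$$
\|h_1G\|^2\ge\kappa\,\|\varphi'+\tau U^\dagger\varphi\|^2 .
$$

For any two vectors,

$$
\|f+\tau g\|^2=(1-\tau)\|f\|^2-\tau(1-\tau)\|g\|^2+\tau\|f+g\|^2 .
$$

Put $a=\kappa\tau(1-\tau)$, so that $\kappa(1-\tau)=E_-+a$. Since $\|U^\dagger\varphi\|^2=\|\varphi\|^2-\|Q\varphi\|^2$, we obtain

$$
\|h_1G\|^2\ge(E_-+a)\|\varphi'\|^2-a\|\varphi\|^2+a\|Q\varphi\|^2 .
\tag{15}
$$

### 3.3 Summation over the bonds

Let $F\in\mathcal K_m$ lie in the range of $A$. Put $F^{(j)}=(A^\dagger)^jF$ and $\varphi_j=(1-AA^\dagger)F^{(j-1)}$, so that $\varphi_1=0$. For each $p\le m$ we have the orthogonal decomposition

$$
F=\sum_{j=1}^{p}A^{j-1}\varphi_j+A^pF^{(p)} .
$$

The projector $h_i$ preserves the decomposition with $p=i-1$. Hence

$$
\|h_iF\|^2=\|h_1F^{(i-1)}\|^2+\sum_{j<i}\|h_{i-j+1}\varphi_j\|^2 .
$$

Apply (15) to $F^{(i-1)}=\varphi_i+A\varphi_{i+1}+AAF^{(i+1)}$ and sum over $i$. The terms $a\|\varphi_i\|^2$ telescope. For $1\le p\le m$ this gives

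$$
\sum_{i=1}^{p-1}\|h_iF\|^2\ge E_-\big(\|F\|^2-\|F^{(p)}\|^2\big)+a\|\varphi_p\|^2+\sum_{j=1}^{p-1}\Big(a\|Q\varphi_j\|^2+\sum_{i=2}^{p-j}\|h_i\varphi_j\|^2\Big).
\tag{16}
$$

Section 4 uses only the first term on the right. The other terms produce the factor two in Appendix B.

## 4. Lower bounds for free and periodic boundary conditions

### 4.1 Cutting the chain

Choose a block of $W+2$ consecutive sites, with $W$ large enough for Sec. 2.3 to apply. Let $z$ be the word on its $W$ interior sites. Let $w$ be the word on the other $m=L-W$ sites, read cyclically starting from the right end of the block.

For $F\in\mathcal K_m$ with admissible entries, define

$$
(\Theta F)(z,w)=c^{-1/2}\,\mathrm{Tr}\big(y_zD^{-1/2}F_wD^{-1/2}\big).
$$

By (12), $\Theta$ changes squared norms by a factor between $1-\epsilon_W$ and $1+\epsilon_W$, whatever the value of $m$.

Call $F$ *clamped* if $F\in AB\,\mathcal K_{m-2}$. By Sec. 2.3, the states with zero energy on the whole block are exactly the $\Theta F$ with $F$ clamped. The remaining bonds act on $F$ as $h_1,\dots,h_{m-1}$. For free boundary conditions one of them, say $h_b$, is absent.

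We claim that for every clamped $F$ there is an $F^0$ with $H\Theta F^0=0$ and

$$
\sum_{j\ \mathrm{present}}\|h_jF\|^2\ge E_-\|F-F^0\|^2 .
\tag{17}
$$

**a) Free boundary conditions.** The projectors $\Pi_1=A^b(A^\dagger)^b$ and $\Pi_2=B^{m-b}(B^\dagger)^{m-b}$ commute. By (16) and its mirror image, the left side of (17) is at least

$$
E_-\big(\|(1-\Pi_1)F\|^2+\|(1-\Pi_2)F\|^2\big)\ge E_-\|F-\Pi_1\Pi_2F\|^2 .
$$

Take $F^0=\Pi_1\Pi_2F$. It has the form $A^bB^{m-b}M$, so $\Theta F^0$ lies in the range of $\Gamma_L$.

**b) Periodic boundary conditions.** Since $F$ lies in the range of $B$, we have $\mathcal E(B^kF)=\mathcal E(F)$. Apply (16) to $B^kF$ with $p=m+k$. By (13),

$$
\mathcal E(F)\ge E_-\big(\|F\|^2-\|T^kF^{(m)}\|^2\big).
$$

Let $k\to\infty$ and use (10). This gives (17) with $F^0=A^mPF^{(m)}$. The vector $\Theta F^0$ is a combination of the zero energy states

$$
\mathrm{Tr}(y_{\alpha_1}\cdots y_{\alpha_L})\qquad\text{and, for even }N,\qquad \mathrm{Tr}(Jy_{\alpha_1}\cdots y_{\alpha_L}).
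\tag{18}
$$

Applying (17) to a zero energy state shows that the states (18) span $\ker H^P$ for large $L$. By (12), this kernel has dimension one for odd $N$, two for even $N$ and even $L$, and zero for even $N$ and odd $L$. Completeness was tested numerically in [1]. The absence of zero modes on odd rings stated there holds, for long rings, only when $N$ is even.

### 4.2 Choice of the cut

Let $\psi$ be a normalized eigenvector of $H=H^F$ or $H^P$ with eigenvalue $\Delta_L$. All our lower bounds are below 2, so we may assume $\Delta_L\le2$.

Among $\lfloor L/(W+2)\rfloor$ disjoint blocks, one carries energy at most $2/\lfloor L/(W+2)\rfloor$. Let $\psi'$ be the projection of $\psi$ onto the zero energy states of that block. Then

$$
\|\psi-\psi'\|\le\eta,\qquad \eta^2=\frac{2}{\Delta^F_{W+2}\,\lfloor L/(W+2)\rfloor}.
$$

At fixed $W$ we have $\eta\to0$ as $L\to\infty$.

The projection commutes with all bonds except the at most two which leave the block. For $\eta\le1$, each of these gains at most $3\eta$ in energy. So $\langle\psi',H\psi'\rangle\le\Delta_L+6\eta$. Also, $\psi'$ is at distance at least $1-\eta$ from $\ker H$.

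Writing $\psi'=\Theta F$ and using (17), we find

$$
\Delta_L+6\eta\ge E_-\,\frac{1-\epsilon_W}{1+\epsilon_W}\,(1-\eta)^2 .
\tag{19}
$$

Let $L\to\infty$ and then $W\to\infty$. This proves $\liminf\Delta_L\ge E_-$ for both boundary conditions.

## 5. Excited states and calculation of the gap

The trial states below generalize the single-mode and broken-bond states of the AKLT chain [8,11] and the soliton states of the $N=4$ ladder [15].

Let $X=x_1D/\|x_1D\|$ and $X_j=A^jB^{m-j}X$ for $1\le j\le m-1$. By (11) and (13),

$$
\langle X_i,X_j\rangle=(-t)^{|i-j|},\qquad h_iX_j=0\quad(i\ne j).
$$

By (14),

$$
\|h_jX_j\|^2=\|h_1ABX\|^2=\kappa\big(1-\|TX\|^2\big)=\kappa(1-t^2).
$$

The vector $F=\sum_j(-1)^jX_j$ is clamped, and

$$
\frac{\mathcal E(F)}{\|F\|^2}=\frac{(m-1)\,\kappa(1-t^2)}{\sum_{i,j}t^{|i-j|}}\ \longrightarrow\ \kappa(1-t)^2=E_+\qquad(m\to\infty).
\tag{20}
$$

**a) Periodic boundary conditions, $N$ or $L$ odd.** Here $F$ is admissible for $W=L-m$. The amplitudes of $\Theta F$ are sums of traces with one extra factor $x_1$.

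Only $x_1$ and $x_N$ are off-diagonal in the first tensor factor. So in every word that contributes to $\Theta F$, the letter $N$ occurs once more than the letter 1. In the states (18) the two letters occur equally often. Hence $\Theta F\perp\ker H^P$ for large $L$.

Letting $L\to\infty$ and then $m\to\infty$, we get $\limsup\Delta_L^P\le E_+$ from (12) and (20).

**b) Periodic boundary conditions, $N$ and $L$ even.** For $G,G'\in\mathcal K_m$ of the same parity, put $\hat G_w=D^{-1/2}G_wD^{-1/2}$ and define

$$
\Psi_k(G,G')(w,z,w',z')=\mathrm{Tr}\big(\hat G_w\,y_z\,\hat G'_{w'}\,y_{z'}\big).
$$

Here $z$ has length $k$, and $z'$ has length $k'=L-2m-k$. The squared norm of this vector is the trace of the operator $S_GT^kS_{G'}T^{k'}$, where $S_G(M)=\sum_w\hat G_wM\hat G_w^\dagger$. We have

$$
\langle D,S_G(D)\rangle=\|G\|^2,\qquad \langle JD,S_G(JD)\rangle=\pm\|G\|^2,
$$

with the sign given by the parity of $G$.

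Take $k=L/2-m$ and $k=L/2-m+1$, and add the two squared norms. The terms mixing $D$ with $JD$ cancel. By (10), the sum tends to $4\|G\|^2\|G'\|^2$ as $L\to\infty$.

Since $F$ is clamped, the energy of $\Psi_k(F,F)$ is

$$
\sum_j\big(\|\Psi_k(h_jF,F)\|^2+\|\Psi_k(F,h_jF)\|^2\big).
$$

For one of the two values of $k$, its Rayleigh quotient is therefore at most $2\mathcal E(F)/\|F\|^2+o(1)$. Counting letters again shows orthogonality to (18). Thus $\limsup\Delta_L^P\le2E_+$.

**c) Free boundary conditions.** Knabe's inequality [8] states that, for $\ell\ge3$ and $L\ge2\ell$,

$$
(H^P)^2\ge\frac{(\ell-1)\Delta^F_\ell-1}{\ell-2}\,H^P .
$$

It holds for any translation invariant sum of nearest-neighbour projectors, whether or not the ring has a zero energy state. Let $L\to\infty$ through odd values and use a). We find

$$
\Delta^F_\ell\le E_++\frac{1-E_+}{\ell-1},
$$

so $\limsup\Delta^F_\ell\le E_+$.

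It remains to compare $E_-$ with $E_+$. Since $[\nu-1][\nu+1]=[\nu]^2-1$,

$$
\sqrt{\frac{E_-}{E_+}}=\frac{1-\tau}{1-t}=1-\frac t{1-t}\Big(\big(1-[\nu]^{-2}\big)^{-1/2}-1\Big).
$$

The function $\sinh x/x$ increases for $x>0$. Hence $[\nu]\ge\nu$ and $t\le(\nu-1)/\nu$, and the ratio is smallest at $q=1$. There

$$
E_-=1-\sqrt{1-\frac4{N^2}}\ \ge\ \frac2{N^2},\qquad E_+=\frac{2(N+2)}{N^3}.
\tag{21}
$$

So $E_-/E_+\ge N/(N+2)$ for every $q$. This completes the proof of (3) and (4).

We can now take $N\to\infty$ after $L\to\infty$. Let $\Delta$ be any limit point of the gaps covered by (I). Then

$$
\Delta\to1-\frac2{q+q^{-1}}\quad(q\text{ fixed}),\qquad\quad N^2\Delta\to\frac{s^2}2\coth^2\frac s2\quad(q=e^{s/N}).
\tag{22}
$$

The first limit is the gap of the ferromagnetic XXZ chain [13]. The second is read as 2 at $s=0$.

For $q=1$ with $N$ and $L$ even, we have $\kappa(1-\tau)\le\kappa(1-t)=(N+2)/N^2$. So (II) gives

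$$
\frac4{N^2}-\frac{2(N+2)}{N^4}\le\liminf\Delta^P_L\le\limsup\Delta_L^P\le\frac{4(N+2)}{N^3}.
\tag{23}
$$

## 6. Conclusions

For the chains covered by (I), the gap is $\kappa(1-e^{-1/\xi})^2$ up to a relative error of at most $2/(N+2)$, where $\xi=-1/\ln t$. The single-mode approximation therefore becomes exact at large $N$, uniformly in $q$.

The length $\xi$ diverges only when $N\to\infty$ and $q\to1$, and then $\xi^2\Delta\to\frac12$. It was observed in [1] that the inverse correlation lengths at large $N$ resemble a conformal spectrum. The energy gap does not scale in this way: the dynamical exponent is 2, the extreme case of the inequality of [12].

For even $N$, a long ring of odd length has no zero energy state, and (I) gives the energy of the kink forced into it. On even rings at $q=1$, the gap (23) equals the energy of two kinks to leading order.

We have not found the exact gap at fixed $N$. For $N=3$, $q=1$, our lower bound $1-\sqrt5/3$ is weaker than the computer-assisted one of [9]. For $q\ne1$ with $N$ and $L$ even, the two sides of (4) differ by a factor of at least two. The boundary fields of [1] have not been treated.

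## Appendix A. Counting the zero energy states

Let $d_W$ be the dimension of the zero energy space on $W$ sites, with $d_0=1$ and $d_1=N$. We show that $d_W\le2^{N-1}$, in agreement with the count of words in [1].

Contracting the first two sites with $\omega$ maps zero energy states on $W$ sites to zero energy states on $W-2$ sites. Let $\psi$ lie in the kernel of this map, so that $e_1\psi=0$. By (6),

$$
R_j\psi=-q^{-1}\psi+r\,e_j\psi,\qquad r=q^{-\nu}/[\nu]>0 .
$$

We use the Birman–Murakami–Wenzl relations $e_jR_{j+1}R_j=e_je_{j+1}$ and $e_{j+1}e_je_{j+1}=e_{j+1}$. They follow from (7) and the form of $\omega$.

If $e_j\psi=0$, the first relation gives $(1+r/q)\,e_je_{j+1}\psi=0$. The second then gives $e_{j+1}\psi=0$. By induction, $(R_j+q^{-1})\psi=0$ for all $j$.

Consider the component $(\mu,\lambda)$ of this equation, with $\mu\le\lambda$. By (5), it expresses $\psi(\dots\lambda\mu\dots)$ as a linear combination of components with lexicographically smaller words. Thus $\psi$ is determined by its components on strictly increasing words. It follows that

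$$
d_W\le d_{W-2}+\binom NW,\qquad\text{and so}\qquad d_W\le\sum_{k\equiv W\ (\mathrm{mod}\ 2)}\binom Nk=2^{N-1}.
$$

## Appendix B. Rings of even length ($N$ even, $q=1$)

We prove (17) with $E_-$ replaced by $E_-+E'$, where

$$
E'=a\,\frac{1-\tau^2}{1+\tau^2}=E_-\,\frac{\tau(1+\tau)}{1+\tau^2}\le E_- .
$$

Since $E_-+E'=(2-\kappa(1-\tau))E_-$, the argument of Sec. 4.2 then gives the last assertion of (II).

Because $L$ is even, an admissible $F\in\mathcal K_m$ has parity $(-1)^m$. This relation between parity and number of sites is preserved by $A$, $B$ and their adjoints.

**Step 1.** Let $f\in\mathcal K_1$ be odd, with $A^\dagger f=0$. We claim that

$$
\|U^\dagger Bf\|\le\tau\|f\| .
\tag{B.1}
$$

At $q=1$ the matrix $R$ exchanges the two letters, and $u_\alpha=v_\alpha=y_\alpha$. Take $g\in\mathcal K_1$ with $A^\dagger g=0$. Then $e_1Ag=0$, because $\sum_\alpha y_\alpha g_{\alpha'}=A^\dagger g$. Also $\langle Ag,Bf\rangle=\langle g,BA^\dagger f\rangle=0$. Only the term $R/2$ of $h_1-\kappa$ survives, and

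$$
\langle Ug,Bf\rangle=\frac1{2\kappa\tau}\sum_{\alpha,\beta}\langle y_\beta g_\alpha,f_\alpha y_\beta\rangle=\frac1{2\kappa\tau}\sum_\alpha\langle g_\alpha,T(f_\alpha)\rangle .
$$

The $f_\alpha$ are odd, while $D$ and $JD$ are even. So (10) bounds the modulus of this expression by $t\|g\|\|f\|/(2\kappa\tau)$. Since $t=2\kappa\tau^2$, (B.1) follows.

**Step 2.** Let $r\ge1$. Suppose $\varphi\in\mathcal K_{r+1}$ has parity $(-1)^{r+1}$, lies in the range of $B$, and satisfies $A^\dagger\varphi=0$. We claim that

$$
a\|Q\varphi\|^2+\sum_{i=2}^r\|h_i\varphi\|^2\ge E'\|\varphi\|^2 .
\tag{B.2}
$$

Put $\chi=(B^\dagger)^{r-1}\varphi\in\mathcal K_2$, $\chi_0=BB^\dagger\chi$ and $\chi_1=\chi-\chi_0$. The mirror image of (16), with $p=r$, gives

$$
\sum_{i=2}^r\|h_i\varphi\|^2\ge E_-\big(\|\varphi\|^2-\|\chi_0\|^2\big)+a\|\chi_1\|^2 .
$$

The projector $Q$ commutes with the removal of the last $r-1$ sites, so $\|Q\varphi\|\ge\|Q\chi\|$.

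If $\chi_0=0$, (B.2) is now clear. Otherwise put $\sigma=\|U^\dagger\chi_0\|/\|\chi_0\|$. By (B.1) with $f=B^\dagger\chi$, we have $\sigma\le\tau$.

The vector $Q\chi_0$ has norm $\sqrt{1-\sigma^2}\,\|\chi_0\|$. Its component orthogonal to $\chi_0$ has norm $\sigma\sqrt{1-\sigma^2}\,\|\chi_0\|$. From $\|Q\chi_0\|^2=\langle Q\chi_0,Q\chi\rangle-\langle Q\chi_0,\chi_1\rangle$ and $\chi_1\perp\chi_0$ we get

$$
\sqrt{1-\sigma^2}\,\|\chi_0\|\le\|Q\chi\|+\sigma\|\chi_1\| .
$$

By the Cauchy–Schwarz inequality,

$$
a\big(\|Q\chi\|^2+\|\chi_1\|^2\big)\ge a\,\frac{1-\sigma^2}{1+\sigma^2}\,\|\chi_0\|^2\ge E'\|\chi_0\|^2 .
$$

Together with $E'\le E_-$, this proves (B.2).

**Step 3.** Apply (16) to $B^kF$ with $p=m+k$ and $k\ge1$. Every $\varphi_j$ with $j<p$ satisfies the hypotheses of (B.2), with $r=p-j$. Therefore

$$
\mathcal E(F)\ge(E_-+E')\sum_{j<p}\|\varphi_j\|^2=(E_-+E')\big(\|F\|^2-\|T^{k-1}F^{(m)}\|^2\big).
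$$

As $k\to\infty$, the right side tends to $(E_-+E')\|F-F^0\|^2$, as required.
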